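\documentclass[11pt,a4paper]{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage[hidelinks]{hyperref}

\newcommand{\OPT}{\textsc{Opt}\xspace}
\newcommand{\Rotor}{\textsc{Rotor-Push}\xspace}
\newcommand{\Random}{\textsc{Random-Push}\xspace}
\newcommand{\levopt}{\ell^{\mathrm{opt}}}
\newcommand{\E}{\mathbf{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\title{Self-Adjusting Tree Networks with Rotor Walks:\\ An Analysis by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a self-adjusting single-source tree network, $n$ elements occupy the nodes
of a complete binary tree. A request to an element costs its depth plus one,
and exchanging two neighboring elements costs one. Avin, Bienkowski, Salem,
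Sama, Schmid and Schmidt (ICDCS 2022) proved that the deterministic algorithm
\Rotor is $12$-competitive for this problem, using a potential function that
depends on the state of all rotor pointers.

This paper gives a short counting proof of their theorem, with no potential
function. It uses one fact about the pointers: two visits of the rotor walk to
a node on level $j$ are at least $2^j$ rounds apart. The proof also lowers the
ratio from $12$ to $8$. The same count lowers the ratio of the randomized
algorithm \Random from $16$ to $8$.
\end{abstract}

\section{Introduction}

In the \emph{list update problem}, an online algorithm keeps elements in a
list, pays for each request according to the position of the requested
element, and may reorder the list to make later requests cheaper. It is
\emph{$c$-competitive} if on every input it pays at most $c$ times as much as
an optimal offline algorithm \OPT. Moving each requested element to the front
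achieves a constant ratio~\cite{ST85}.

\noindent\textbf{Tree structure.}
Avin, Mondal and Schmid~\cite{AMS22} posed the same question for a complete
binary tree, as a model of a reconfigurable network whose only source sits at
the root. One can still move the requested element to the root. Making room
for it, however, now involves a choice of the elements that move down.

\subsection{Previous results}

The algorithm \Random~\cite{AMS22} shifts elements down along a random path.
Its first analysis gave the ratio $60$, and the same paper obtained $64$ for a
deterministic algorithm, \textsc{Move-Half}. Avin et al.~\cite{ABSSSS22} then
replaced the random path by a rotor walk. Their main theorem states that the
resulting algorithm, \Rotor, is $12$-competitive. They also improved the bound
for \Random to $16$.

To our knowledge, theirs is the only earlier analysis of \Rotor. It assigns to
each node a \emph{flip-rank}, derives a recurrence for flip-ranks, and
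determines how they change in a round. Each element then receives a credit
built from two piecewise-defined weights, one for its level and one for its
flip-rank. Changes of credit are bounded separately for the swaps of \OPT, for
the elements on the rotor path, for those off the path, and for the requested
element.

\subsection{Our contribution}

We prove the theorem without flip-ranks or credits. Consider an element
between two consecutive requests to it, and let $h$ be the deepest level that
it occupies in the tree of \OPT during this time. Then \OPT spends at least
$h+1$ on the element. In the tree of \Rotor, once the element has reached
level $2h+1$, it sinks by at most one level per $2^{2h+1}$ rounds. As \OPT has
only $2^j$ elements on level $j$, these speeds sum to at most one level per
round.

This gives the ratio $8$, with no additive term and against the same offline
algorithm as in~\cite{ABSSSS22}. Reading the speeds as probabilities gives the
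same ratio for \Random; see Table~\ref{tbl:summary}. No earlier result is used
in the proofs.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
Algorithm & Deterministic & \cite{AMS22} & \cite{ABSSSS22} & This paper \\
\midrule
\Rotor  & yes & --   & $12$ & $\mathbf{8}$ (Theorem~\ref{thm:rotor}) \\
\Random & no  & $60$ & $16$ & $\mathbf{8}$ (Theorem~\ref{thm:random}) \\
\bottomrule
\end{tabular}
\caption{Upper bounds on the competitive ratio.}
\label{tbl:summary}
\end{table}

\subsection{Related work}

Several ingredients come from~\cite{ABSSSS22}: the implementation in
Lemma~\ref{lem:cost}, the threshold $2h+1$, and the geometric
series~\eqref{eq:series}, which there bounds the credit gained by elements off
the rotor path. Lemma~\ref{lem:return} is implicit in their flip-ranks, and it
rests on the alternation familiar from rotor walks~\cite{HP10} and trees of
balancers~\cite{SZ96}. What is new here is the comparison with \OPT one phase
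at a time, for which this lemma alone suffices.

Paying for a request by the time elapsed since the previous request to the
same element is the idea behind the interval coding of Elias~\cite{Elias87}.
The working set arguments for tree networks in~\cite{AMS22,PASS23} count
distinct elements instead, and reach \OPT through a potential function based
on inversions.

\section{Preliminaries}

We use the model of~\cite{ABSSSS22}. Each node of a complete binary tree
stores one element of a set $E$. The root is on level $0$, and level $j$ has
$2^j$ nodes. The online algorithm and \OPT start from the same placement. In
round $t=1,\dots,m$, an element $\sigma^t\in E$ is requested.

\noindent\textbf{Costs.}
An access to an element on level $d$ costs $d+1$. A \emph{swap} exchanges the
elements of a node and its parent, and costs $1$. We write \OPT also for the
total cost of \OPT.

\noindent\textbf{Permitted swaps.}
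\OPT may swap anywhere and at any time, even before the first request. Each
swap of the online algorithm must involve a node that, in the current round,
lay on an access path or took part in an earlier swap.

\noindent\textbf{Push-down operation.}
Both algorithms rearrange the tree in the following way.

\begin{definition}
Let the requested element be at node $u$ on level $d$, and let
$v_0,v_1,\dots,v_d$ be a path from the root to level $d$, called the
\emph{walk} of the round. The \emph{augmented push-down} makes these moves
simultaneously: the requested element goes to the root; for each $j<d$, the
element of $v_j$ is \emph{pushed} to $v_{j+1}$; and if $v_d\neq u$, the
element of $v_d$ goes to $u$.
\end{definition}

We say that the walk \emph{visits} all of $v_0,\dots,v_d$. Thus, an element
that is not requested moves only if the walk visits its node, and changes its
level only if it is pushed.

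\section{Algorithms}

The two algorithms perform one augmented push-down per round and differ only
in the choice of the walk.

\noindent\textbf{Randomized algorithm.}
\Random walks to a uniformly random node on level $d$.

\noindent\textbf{Deterministic algorithm.}
In \Rotor, each internal node has a pointer to one of its two children; the
initial directions will not matter. The walk starts at the root and follows
$d$ pointers. Each of these $d$ pointers is then switched to the other child.

\noindent\textbf{Cost of a round.}
The bound below holds for any walk.

\begin{lemma}\label{lem:cost}
Both algorithms can serve a request on level $d$ at cost at most
$4\max\{1,d\}$.
\end{lemma}

\begin{proof}
For $d=0$ the cost is $1$. For $d\ge1$, access the element $x$ of $v_d$ and
bring it to the root by $d$ swaps. This performs all the pushes. If
$v_d\ne u$, it remains to exchange $x$ with the requested element. Take $x$
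down to $u$ by $d$ swaps, which lifts the other elements of this path by one
level. Then take the requested element from the parent of $u$ to the root by
$d-1$ swaps, which puts the remaining ones back. All these swaps are
permitted, and the cost is at most $(d+1)+(3d-1)=4d$.
\end{proof}

As in~\cite{ABSSSS22}, this implementation pays for one access per round. We
will see that the ratio stays below $12$ even if the accesses to $u$ and to
$v_d$ are charged separately.

\section{Analysis of \Rotor}

We first show that the walk returns to deep nodes rarely. We then cut the
history of each element into phases and compare the two algorithms on them.

\subsection{Return Times}

\begin{lemma}\label{lem:return}
If the walks of rounds $s<t$ visit the same node on level $j$, then
$t-s\ge2^j$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. For $j\ge1$, both walks
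leave the parent of the node towards the same child. The parent sends walks to
its two children alternately, so it is also visited in some round $r$ with
$s<r<t$. Hence $t-s=(t-r)+(r-s)\ge 2^{j-1}+2^{j-1}$.
\end{proof}

\subsection{Phases and Analysis Framework}

Let $d_t$ be the level of $\sigma^t$ in the online tree when it is requested
in round $t$. Let $\levopt_s(e)$ be the level of element $e$ in the tree of
\OPT at the moment of its $s$-th access, and let $\levopt_0(e)$ be the initial
level. Grouping the elements by level, we have for every $s$
\begin{equation}\label{eq:series}
  \sum_{e\in E}2^{-2\levopt_s(e)-1}\;\le\;\sum_{j\ge0}2^j\cdot2^{-2j-1}\;=\;1 .
\end{equation}

\begin{definition}[Phases]
Fix a round $t$. Let $p$ be the last earlier round in which $\sigma^t$ was
requested, or $p=0$ if there is none. We call $I_t=\{p+1,\dots,t\}$ a
\emph{phase} of the element $\sigma^t$, and set
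\[
  h_t=\max_{p\le s\le t}\levopt_s(\sigma^t).
\]
\end{definition}

Different phases of one element are disjoint. Moreover, when $I_t$ begins,
$\sigma^t$ is on level at most $h_t$ of the online tree: it is at the root if
$p>0$, and on level $\levopt_0(\sigma^t)$ if $p=0$.

\subsubsection*{Part 1: What OPT pays}

\begin{lemma}\label{lem:opt}
We have $\sum_{t=1}^m(h_t+1)\le\OPT$.
\end{lemma}

\begin{proof}
Between moments $p$ and $t$, \OPT swaps $\sigma^t$ upwards at least
$h_t-\levopt_t(\sigma^t)$ times, and then it pays $\levopt_t(\sigma^t)+1$ for
the access. No swap is counted twice, since a swap lifts only one element and
the phases of that element are disjoint.
\end{proof}

\subsubsection*{Part 2: How far an element sinks}

\begin{lemma}\label{lem:sink}
For every round $t$, we have
$\max\{1,d_t\}\le 2h_t+1+|I_t|\cdot2^{-2h_t-1}$.
\end{lemma}

\begin{proof}
Let $k=2h_t+1$; we may assume that $d_t>k$. The element $\sigma^t$ begins the
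phase on a level smaller than $k$. So for each $j=k,\dots,d_t$, it is pushed
to level $j$ in some round $s_j\in I_t$. This push puts it at a node visited
by the walk of round $s_j$, and it cannot leave that node before round $t$
unless a later walk visits the node. By Lemma~\ref{lem:return},
$s_{j+1}-s_j\ge2^j\ge2^k$ for $k\le j<d_t$. Summing over $j$ gives
$|I_t|\ge(d_t-k)\cdot2^k$.
\end{proof}

\subsubsection*{Main Result}

\begin{theorem}\label{thm:rotor}
On every input, \Rotor pays at most $8\cdot\OPT$.
\end{theorem}

\begin{proof}
We have $h_t\ge\levopt_s(\sigma^t)$ for all $s\in I_t$, and a round $s$ lies
in at most one phase of each element. Therefore, by~\eqref{eq:series},
\[
  \sum_{t=1}^m|I_t|\cdot2^{-2h_t-1}
  \;\le\;\sum_{t=1}^m\sum_{s\in I_t}2^{-2\levopt_s(\sigma^t)-1}
  \;\le\;\sum_{s=1}^m\sum_{e\in E}2^{-2\levopt_s(e)-1}
  \;\le\;m .
\]
Lemmas~\ref{lem:sink} and~\ref{lem:opt} now give
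\begin{equation}\label{eq:levels}
  \sum_{t=1}^m\max\{1,d_t\}
  \;\le\;\sum_{t=1}^m(2h_t+1)+m
  \;=\;2\sum_{t=1}^m(h_t+1)
  \;\le\;2\cdot\OPT .
\end{equation}
By Lemma~\ref{lem:cost}, \Rotor pays at most four times the left-hand side.
\end{proof}

Charging a second access in every round would add
$\sum_t(d_t+1)\le2\cdot\OPT+m\le3\cdot\OPT$, for a ratio of $11$.

\subsection{On Elapsed Time and Working Sets}

The following remark is not needed for the theorem. \Rotor lacks the working
set property: $d_t$ can be linear in the number of \emph{distinct} elements
requested during $I_t$~\cite{ABSSSS22}. It is, however, logarithmic in the
\emph{length} of $I_t$, unless $\sigma^t$ is requested for the first time.
Indeed, round $p$ puts $\sigma^t$ at the root, which every walk visits. The
argument of Lemma~\ref{lem:sink}, started from $s_0=p$, then gives
$t>s_{d_t}\ge p+2^{d_t}-1$, that is, $d_t\le\log_2|I_t|$. The two bounds
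correspond to recency rank coding and interval coding in~\cite{Elias87}.

\section{Improved Analysis of \Random}

For \Random, the input and the moves of \OPT are fixed independently of the
random choices. The definition of phases, the two facts stated after it, and
Lemma~\ref{lem:opt} do not depend on how the walks are chosen.

\begin{theorem}\label{thm:random}
On every input, the expected cost of \Random is at most $8\cdot\OPT$.
\end{theorem}

\begin{proof}
Call a push of element $e$ in round $s$ \emph{deep} if it starts on level at
least $2\levopt_s(e)+1$, and let $X$ be the total number of deep pushes.
Conditioned on the earlier rounds, an element on level $j$ is pushed with
probability at most $2^{-j}$. So $e$ undergoes a deep push in round $s$ with
probability at most $2^{-2\levopt_s(e)-1}$, and \eqref{eq:series} gives
$\E[X]\le m$.

During $I_t$, the element $\sigma^t$ is pushed from every level $j$ with
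$2h_t+1\le j<d_t$, and all these pushes are deep. As the phases of an element
are disjoint,
\[
  \sum_{t=1}^m\max\{1,d_t\}\;\le\;\sum_{t=1}^m(2h_t+1)+X .
\]
Thus \eqref{eq:levels} holds in expectation, and Lemma~\ref{lem:cost}
completes the proof.
\end{proof}

\section{Future Work}

The exact ratios of both algorithms remain open. Our bound is the product of a
factor $4$ for the implementation and a factor $2$ for the levels, and we do
not claim that either is tight. In particular, Lemma~\ref{lem:sink} ignores
that the bound on the waiting time doubles with every further level.

\end{document}
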